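# Ibragimov's Central Limit Theorem for Hilbert Space Valued ρ-Mixing Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibragimov proved in 1975 that the partial sums of a stationary ρ-mixing sequence with a moment of order greater than two are asymptotically normal as soon as their variance diverges. We prove the same statement for random fields on $\mathbb Z^d$ and sums over boxes of arbitrary shape. Mixing is required only between half-spaces and without a rate. The variance may be of smaller order than the volume, and the field may take values in a Hilbert space. Under Ibragimov's logarithmic rate, or under a weak interlaced condition, second moments suffice. For $d\ge2$, it follows that strong mixing, $2+\delta$ moments and a diverging variance imply the central limit theorem. We also determine the possible orders of the variance and give a necessary and sufficient condition for convergence to the Brownian sheet.

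*Keywords:* central limit theorem, ρ-mixing, random fields, hyperuniformity, Brownian sheet

## 1. Introduction

### 1.1. Limit theorems for ρ-mixing random fields

We study the asymptotic normality of sums of a stationary random field over boxes when nothing is known about the order of their variance.

For sequences, the problem has a classical solution. Ibragimov [12] showed that a strictly stationary ρ-mixing sequence whose partial sums have diverging variance satisfies the central limit theorem (CLT), provided that it has $2+\delta$ moments or that $\sum_j\rho(2^j)<\infty$. Bradley [3, 4] showed that these conditions cannot both be dropped. Peligrad [19] interpolated between them, and her result was recently refined by Matsui [17]. In all of these theorems, divergence is the only assumption on the variance.

The known results for mixing fields ask for more, or give a nontrivial limit only when the variance is proportional to the volume.

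- Bolthausen [2] assumes polynomial mixing rates and a positive long-run variance.
- Bradley [5] needs no rate, but assumes interlaced mixing and a spectral density that is positive at the origin.
- Tone [20] and Bucchia and Wendler [10] treat Hilbert space valued fields under interlaced mixing and normalize by the square root of the volume.
- The Lindeberg theorem of Bradley and Tone [9, Theorem 1.1] assumes $\rho'(1)<1$, which forces a stationary field to have a variance of the order of the volume.
- Kim and Seok [14] obtain a functional CLT for ρ-mixing fields under an additional hypothesis on the growth of the variance.

For linear fields, Mallik and Woodroofe [15] proved a CLT for rectangles that requires only divergence of the variance. As far as we know, the corresponding question for mixing fields has remained open. Our first aim is to answer it: Ibragimov's theorem holds in every dimension.

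### 1.2. Fields with degenerate variance

The difficulty is specific to $d\ge2$. For a ρ-mixing sequence, the variance of the partial sums is either bounded or nearly linear. For a field, it can diverge much more slowly than the volume. For instance, the sum of a discrete divergence over a cube of side $N$ typically has a variance of order $N^{d-1}$. Such fields are called hyperuniform [21]. They occur as charge distributions in Coulomb systems, where Martin and Yalcin [16] derived Gaussian limits from clustering of the correlations of all orders.

Bernstein's blocking method fails for these fields, because a corridor of width one can have as large a variance as the whole box. Rosenthal's inequality does not give Lyapunov's condition either, because it bounds moments in terms of the volume.

We therefore split the sum into $3^d$ asymptotically independent terms, one for each face of the box. The main step is a dichotomy. Each term is either negligible, or it is a sum of a fixed field on the corresponding face whose variance is nearly proportional to the volume of that face. In the second case, Lyapunov's condition holds with room to spare.

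The one-dimensional doubling estimates that we use go back to Ibragimov [12] and Peligrad [19]. We transfer them to fields one coordinate at a time. This is the method by which moment inequalities are proved in [8, Vol. 3] and, for Hilbert space valued fields, in [10, Lemma 1].

Our second aim is to determine which orders of the variance can occur, and when the limit of the partial sum process is the Brownian sheet. After fixing the notation (Section 1.3), we state the results in Section 2 and give examples in Section 3. All proofs are in Section 4.

### 1.3. Notations

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and write $\|U\|_p=(\mathrm E|U|^p)^{1/p}$. Throughout, $X=(X_t)_{t\in\mathbb Z^d}$ is a strictly stationary centered $H$-valued field with $0<\|X_0\|_2<\infty$.

Vectors are ordered componentwise, and $\underline N=(N,\dots,N)$. For $n\in\mathbb N^d$, put
$$[n]=n_1\cdots n_d,\qquad S(n)=\sum_{\underline 1\le t\le n}X_t,\qquad \sigma(n)=\|S(n)\|_2 .$$
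For $I\subseteq\{1,\dots,d\}$, the vector $n_I$ is obtained from $n$ by replacing the coordinates outside $I$ by $1$. The vector $n^{(i)}$ is obtained by replacing only $n_i$ by $1$, and $R(n)=\max_i\sigma(n^{(i)})$.

Let $\rho(\mathcal A,\mathcal B)$ be the maximal correlation of two σ-algebras. For $A\subseteq\mathbb Z$, let $\mathcal F_i(A)=\sigma(X_t:t_i\in A)$. Define
$$\rho(r)=\max_i\rho\big(\mathcal F_i((-\infty,0]),\mathcal F_i([r,\infty))\big),\qquad 
\rho'(r)=\max_i\sup_{\operatorname{dist}(A,B)\ge r}\rho\big(\mathcal F_i(A),\mathcal F_i(B)\big).$$
The coefficient $\alpha(r)$ is defined like $\rho(r)$, with $\sup|\Pr(E\cap F)-\Pr(E)\Pr(F)|$ in place of the maximal correlation. Except in Corollary 1, **we always assume that $X$ is ρ-mixing**, that is, $\rho(r)\to0$. We fix $r_0$ with $\rho(r_0)\le1/10$ and put $n_0=2r_0$.

If $\rho'(r)<1$ for some $r$, let $\Lambda\equiv1$. Otherwise, let
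$$\Lambda(x)=\exp\Big(4\sum_{0\le j\le\log_2x}\rho(2^j)\Big),\qquad x>0,$$
and $\Lambda(0)=1$. Since $\rho(\cdot)$ decreases to zero, $\Lambda$ is nondecreasing, and for $x\ge1$, $k\in\mathbb N$ and $\varepsilon>0$,
$$\Lambda(2x)\le e^4\Lambda(x),\qquad \Lambda(x^k)\le\Lambda(x)^k,\qquad \Lambda(x)\le C_\varepsilon x^\varepsilon. \tag{1}$$

Finally, for a centered real random variable $T$, put
$$\Delta(T)=\big|\mathrm Ee^{\mathrm iT}-e^{-\mathrm ET^2/2}\big|.$$

## 2. Main results

### 2.1. The central limit theorem

In the following, $n=n(\nu)$ and $u=u(\nu)$ are sequences, and limits are taken as $\nu\to\infty$.

**Theorem 1.** *Assume that*
$$\mathrm E\big[|X_0|^2\Lambda(|X_0|)^{60d}\big]<\infty. \tag{2}$$
*Let $n$ be any sequence in $\mathbb N^d$ with $\sigma(n)\to\infty$. Then, for every bounded sequence $u$ in $H$,*
$$\Delta\big(\langle u,S(n)\rangle/\sigma(n)\big)\to0. \tag{3}$$
*In particular:*

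*(a) If $H=\mathbb R$, then $S(n)/\sigma(n)\Rightarrow\mathcal N(0,1)$.*

*(b) If the covariance operator of $S(n)/\sigma(n)$ converges in trace norm to $Q$, then $S(n)/\sigma(n)\Rightarrow\mathcal N(0,Q)$ in $H$.*

**Remark 1.** By (1) and the definition of $\Lambda$, condition (2) holds in each of the following cases:

1. $\mathrm E|X_0|^{2+\delta}<\infty$ for some $\delta>0$;
2. $\sum_j\rho(2^j)<\infty$;
3. $\rho'(r)<1$ for some $r$.

The first two cases are the two alternatives of Ibragimov's theorem. The third includes the mixing conditions of [5], [10] and [20]. Condition (2) is of the same type as Peligrad's condition [19]. We have not optimized the exponent $60d$, and for $d=1$ hers is smaller.

**Remark 2.** No relation between the sides of the boxes is required. For $H=\mathbb R$, it follows that the Kolmogorov distance between $S(n)/\sigma(n)$ and $\mathcal N(0,1)$ tends to zero uniformly over all boxes with $\sigma(n)\ge K$, as $K\to\infty$.

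For strictly stationary real fields with $d\ge2$, Bradley [6] (see also [8, Theorem 29.12]) proved that $\alpha(r)\to0$ is equivalent to $\rho(r)\to0$. Theorem 1 therefore gives the following.

**Corollary 1.** *Let $d\ge2$ and $H=\mathbb R$. If $\alpha(r)\to0$, $\mathrm E|X_0|^{2+\delta}<\infty$ for some $\delta>0$, and $\sigma(n)\to\infty$, then $S(n)/\sigma(n)\Rightarrow\mathcal N(0,1)$.*

This is false for $d=1$ (see Davydov [11]).

Although the order of $\sigma(n)$ is unknown in practice, Theorem 1 can be used for inference on the mean through a $t$-statistic of group means, as in [13].

**Corollary 2.** *Let $H=\mathbb R$, assume (2) and $\sigma(n)\to\infty$, and fix $q\ge2$. Let $m_1,\dots,m_q$ be the averages of the observations $\mu+X_t$ over $q$ boxes with sides $n$. Suppose that the projections of the boxes on one coordinate axis have mutual distances tending to infinity. Let $\bar m$ and $\hat s^2$ be the sample mean and sample variance of the $m_j$. Then $\sqrt q\,(\bar m-\mu)/\hat s$ converges in distribution to Student's law with $q-1$ degrees of freedom.*

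### 2.2. Order of the variance and functional convergence

**Definition 1.** A field is *non-degenerate* if $\inf R(n)/\sigma(n)=0$, where the infimum is over all $n$ with $\sigma(n)>0$. We write $\mathcal I$ for the family consisting of $\emptyset$ and all $I$ for which the restriction of $X$ to the coordinate sublattice $\mathbb Z^I$ is non-degenerate.

The next theorem needs only second moments. It makes the hypothesis $\sigma(n)\to\infty$ explicit.

**Theorem 2.** *The family $\mathcal I$ is closed under taking subsets. With $V(n)=\max_{I\in\mathcal I}[n_I]$, there are constants $c,C>0$ such that*
$$c\,V(n)\Lambda(V(n))^{-4d}\le\sigma(n)^2\le C\,V(n)\Lambda(V(n))^{2d}\qquad\text{for all }n\ge\underline{n_0}. \tag{4}$$
*In particular, $\sigma(\underline N)^2=N^{k+o(1)}$ with $k=\max_{I\in\mathcal I}\#I$, and $X$ is non-degenerate if and only if $k=d$.*

*If $k=0$, there is a square integrable function $U$ of the field such that $S(n)=\prod_i(1-\tau_i^{n_i})U$, where $\tau_1,\dots,\tau_d$ are the shifts. As $\min_in_i\to\infty$, $S(n)$ then converges in distribution to an alternating sum of $2^d$ independent copies of $U$.*

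Under (2), there are thus exactly two possibilities for real fields summed over cubes. Either the variance diverges and the CLT holds, or the field is a coboundary in all directions. In the latter case, by Cramér's theorem, the limit is Gaussian only if $U$ is.

**Theorem 3.** *Let $H=\mathbb R$ and $\mathrm E|X_0|^{2+\delta}<\infty$ for some $\delta>0$. The processes*
$$W_N(t)=S(\lfloor Nt\rfloor)/\sigma(\underline N),\qquad t\in[0,1]^d,$$
*converge weakly in $D([0,1]^d)$ to the standard Brownian sheet if and only if $X$ is non-degenerate.*

**Remark 3.** By Theorem 2, it suffices to know that $\limsup_N\sigma(\underline N)^2/N^a>0$ for some $a>d-1$. No regularity of the variance has to be assumed, and the covariances need not be summable.

## 3. Examples

We write $\nabla_j\xi_t=\xi_t-\xi_{t-e_j}$, where $e_j$ is the $j$-th unit vector.

**Example 1 (every family $\mathcal I$ occurs).** Let $\mathcal J$ be a nonempty family of subsets of $\{1,\dots,d\}$ that is closed under taking subsets. Let $\xi^I$, $I\in\mathcal J$, be independent i.i.d. fields with mean zero and variance one. The field
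$$X=\sum_{I\in\mathcal J}\Big(\prod_{j\notin I}\nabla_j\Big)\xi^I$$
is $1$-dependent and has $\sigma(n)^2=\sum_{I\in\mathcal J}2^{d-\#I}[n_I]$. Hence $\mathcal I=\mathcal J$. For $d=3$, one can for instance obtain a variance of order $n_1n_2+n_3$.

**Example 2 (divergence of a flux).** Let $J=(J^1,\dots,J^d)$ be any stationary ρ-mixing $\mathbb R^d$-valued field with $2+\delta$ moments, and let $X=\sum_i\nabla_iJ^i$. Then $S(n)$ is the flux through the boundary of the box, so $\sigma(\underline N)^2\le N^{d-1+o(1)}$ by (14) below. Normalization by the square root of the volume gives the limit zero. Theorem 1 gives a standard normal limit whenever the variance diverges.

**Example 3 (a moment condition is needed).** Bradley [3, 4] constructed ρ-mixing sequences $Y$ with finite variance and $\operatorname{var}(Y_1+\dots+Y_n)\to\infty$ that violate the CLT, even with $\rho(r)=O(1/\log r)$. Place independent copies of $Y$ on the lines parallel to $e_1$, and apply $\nabla_2\cdots\nabla_d$.

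The resulting field is ρ-mixing, because the maximal correlation of independent pairs of σ-algebras is the supremum of the individual ones (see [7, Section 5]). The sum $S(\underline N)$ is an alternating sum of $2^{d-1}$ independent copies of $Y_1+\dots+Y_N$. Its variance diverges, but by Cramér's theorem it violates the CLT. So (2) cannot be omitted in any dimension, even for cubes.

## 4. Proofs

### 4.1. Preliminary results

Let $\mathcal A,\mathcal B$ be σ-algebras with maximal correlation $\rho$. Let $U,\xi$ be $\mathcal A$-measurable and $U',\xi'$ be $\mathcal B$-measurable, where $U,U'$ are centered and $H$-valued and $\xi,\xi'$ are complex. Then
$$|\mathrm E\langle U,U'\rangle|\le\rho\|U\|_2\|U'\|_2,\qquad
|\mathrm E\xi\xi'-\mathrm E\xi\,\mathrm E\xi'|\le\min\big\{\rho\|\xi\|_2\|\xi'\|_2,\ 2\rho^{2/3}\|\xi\|_{3/2}\|\xi'\|_3\big\}. \tag{5}$$
The first bound follows by expansion in an orthonormal basis. The second is [7, (1.19)]. The third follows from the Riesz–Thorin theorem, since $\xi'\mapsto\mathrm E[\xi'|\mathcal A]-\mathrm E\xi'$ has norm at most $\rho$ on $L^2$ and at most $2$ on $L^\infty$.

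For centered real $T,T'$, Taylor's formula and the Lipschitz continuity of $e^{\mathrm ix}$ and $e^{-x^2/2}$ give
$$\Delta(T)\le\mathrm E|T|^3,\qquad \Delta(T+T')\le\Delta(T)+2\|T'\|_2. \tag{6}$$
If $T$ is $\mathcal A$-measurable and $T'$ is $\mathcal B$-measurable, then (5) gives
$$\Delta(T+T')\le\Delta(T)+\Delta(T')+\rho\,(1+\|T\|_2\|T'\|_2). \tag{7}$$

We call a strictly stationary, centered, square integrable $H$-valued sequence $Y$ *admissible* if its coefficients $\rho(\cdot)$ and $\rho'(\cdot)$ are bounded by those of $X$. For such a sequence, put
$$s(n)=\|Y_1+\dots+Y_n\|_2,\qquad v(n)=s(n)^2,\qquad Y[a]=\sum_ta(t)Y_t,$$
where $a$ is a finitely supported real weight. We write $Y(j,k]$ for $Y_{j+1}+\dots+Y_k$.

**Lemma 1.** *The following hold for every admissible sequence. The constants $C$ depend only on the mixing coefficients of $X$ and on $p$ and $\theta$.*

*(a) If $k\le n$ and $n\ge n_0$, then $s(k)\le4s(n)$.*

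*(b) If $1\le k\le n$, then*
$$s(n)\le C(n/k)^{1/2}\Lambda(n/k)\,\big(s(k)+s(1)\big), \tag{8}$$
$$s(k)\le C(k/n)^{1/2}\Lambda(n/k)\,s(n)+Cs(1). \tag{9}$$

*(c) If $2<p\le3$ and $1/p<\theta<1/2$, then*
$$\max_{k\le n}\|Y(0,k]\|_p\le C\big(s(n)+n^\theta\|Y_0\|_p\big).$$

*(d) If $M\in\mathbb N$, $n\ge n_0$ and $1\le k\le k'\le n/M$, then*
$$|v(k')-v(k)|\le\big(16/M+32\rho(k)\big)\,v(n).$$

*Proof.* (a) Let $k\le\lceil n/2\rceil$. We have
$$Y(0,k]-Y(n,n+k]=Y(0,n]-Y(k,n+k].$$
The two blocks on the left are at distance at least $r_0$, so the left side has norm at least $s(k)$ by (5). Hence $s(k)\le2s(n)$. A general $k\le n$ is a sum of two such numbers.

(b) Both inequalities are trivial for $n<n_0$, so let $n\ge n_0$.

The sum $Y(0,2m]$ differs from $Y(0,m]+Y(m+r,2m+r]$ by $2r$ terms. For $\rho(r)\le1/2$, (5) therefore gives
$$\sqrt2\,e^{-\rho(r)}s(m)-2rs(1)\le s(2m)\le\sqrt2\,e^{\rho(r)}s(m)+2rs(1). \tag{10}$$

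Suppose first that $\rho'(r)=1$ for all $r$. Apply (10) with $m=2^jk$ and $r=r_02^{\lfloor j/4\rfloor}$, and let $\rho_j$ be the corresponding value of $\rho(r)$. The numbers $x_j=2^{-j/2}s(2^jk)$ satisfy
$$x_{j+1}\le e^{\rho_j}x_j+\epsilon_j,\qquad x_j\le e^{\rho_j}(x_{j+1}+\epsilon_j),\qquad \epsilon_j=2r_02^{-j/4}s(1).$$
Moreover, $\prod_{j<J}e^{\rho_j}\le\Lambda(2^J)$ and $e^{\rho_j}\le e^{1/10}<2^{1/4}$. Iteration gives
$$x_J\le\Lambda(2^J)(x_0+Cs(1)),\qquad x_0\le\Lambda(2^J)x_J+Cs(1).$$
Choose $J$ with $2^Jk\le n<2^{J+1}k$. By (a), $s(2^Jk)\le4s(n)\le16s(2^{J+1}k)$. Now (8) and (9) follow.

Suppose next that $\rho'(r_1)<1$. We use the following result [8, Theorem 28.9]. If $\xi_1,\dots,\xi_M$ are centered, and any subfamily has maximal correlation at most $\gamma<1$ with its complement, then $\|\sum\xi_j\|_2^2$ and $\sum\|\xi_j\|_2^2$ agree up to the factor $(1+\gamma)/(1-\gamma)$. In $H$, it is applied to each coordinate.

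Cut $(0,M(k+r_1)]$ into $M$ periods, each consisting of a block of length $k$ and a gap of length $r_1$. Apply the result to the blocks, and then to each of the $r_1$ positions within the gaps. This gives
$$c\sqrt M\,s(k)-C\sqrt M\,s(1)\le s(M(k+r_1))\le C\sqrt M\,(s(k)+s(1)).$$
By (a), the choice $M=n_0\lceil n/k\rceil$ yields (8), and the choice $M=\lfloor n/(k+r_1)\rfloor$ yields (9). If the latter is zero, then $k/n>1/(1+r_1)$, and (9) follows from (a) directly.

(c) Put $t(m)=\|Y(0,m]\|_p$, $U=Y(0,m]$ and $U'=Y(m+r,2m+r]$. Since $x\mapsto x^{p/3}$ is subadditive,
$$|U+U'|^p\le|U|^p+|U'|^p+3|U|^{2p/3}|U'|^{p/3}+3|U|^{p/3}|U'|^{2p/3}.$$
By (5), and since $2p/3\le2$,
$$\mathrm E|U+U'|^p\le\big(2+12\rho(r)^{2/3}\big)t(m)^p+6s(m)^p.$$
Fix $r$ with $2+12\rho(r)^{2/3}\le2^{\theta p}$. Then
$$t(2m)\le2^\theta t(m)+3s(m)+2r\,t(1).$$
Let $\theta<\theta'<1/2$. By (9) and (1), $s(2^j)\le C(2^j/n)^{\theta'}s(n)+Cs(1)$ for $2^j\le n$. Iteration gives
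$$t(2^J)\le C(2^J/n)^{\theta'}s(n)+C2^{J\theta}t(1)\qquad(2^J\le n).$$
Summing over the binary expansion of $k$ proves (c).

(d) Let $h=k'-k\ge1$. For $0\le l\le n$,
$$\big[v(k'+l)-v(k+l)\big]-\big[v(k')-v(k)\big]=2\,\mathrm E\big\langle Y(0,h],\,Y(k',k'+l]\big\rangle.$$
By (5) and (a), the right side is at most $32\rho(k)v(n)$ in absolute value. Average over $l=0,h,\dots,(M-1)h$. The first bracket telescopes to $(v(k+Mh)-v(k))/M$. Since $k+Mh\le n$, this is at most $16v(n)/M$ in absolute value, by (a). ∎

The next lemma separates the two ends of an interval from its interior. The error is small relative to $s(n)$, however much cancellation occurs in the sum.

**Lemma 2.** *There is a function $\eta(K)\to0$ with the following property. Let $K\ge4$, $n\ge\max(n_0,3K^2)$ and $L=\lfloor n/(3K)\rfloor$. Then*
$$\mathbb 1_{(0,n]}=b+w+b'+e,$$
*with weights that depend only on $n$ and $K$ and satisfy the following.*

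*(a) The weights $b$, $w$, $b'$ are supported in $(0,K)$, $(L,n-L]$, $(n-K,n]$, respectively. Each is an average of indicators of intervals of length at most $n$. The weights $b$ and $b'(\cdot+n)$ do not depend on $n$, and the level sets $\{w>y\}$ are intervals.*

*(b) For every admissible $Y$ and every $M\in\mathbb N$,*
$$\|Y[e]\|_2^2\le4\big(32/K+\eta(K)\big)v(n),\qquad \|Y[w]\|_2^2\le\big(32/M+\eta(L)\big)v(Mn). \tag{11}$$

*Proof.* For finite integer intervals $A$ and $B$, let $\kappa$ and $\lambda$ be independent and uniform on $A$ and $B$. Define
$$w_{A,B}(t)=\Pr(\kappa<t)-\Pr(\lambda<t).$$
Let $(\kappa',\lambda')$ be an independent copy of $(\kappa,\lambda)$. Polarization gives
$$\|Y[w_{A,B}]\|_2^2=\tfrac12\,\mathrm E\big[v(|\lambda-\kappa'|)+v(|\lambda'-\kappa|)-v(|\lambda-\lambda'|)-v(|\kappa-\kappa'|)\big].$$

Suppose that $A$ and $B$ each have at least $K\ge4$ points, and that $A\cup B$ has diameter at most $m/M$, where $m\ge n_0$. Put $k_0=\lceil\sqrt K\rceil$. Each of the four distances is smaller than $k_0$ with probability at most $3/\sqrt K$. Subtract $v(k_0)$ from each of the four terms, which does not change their signed sum. Use Lemma 1(d) when the distance is at least $k_0$, and Lemma 1(a) otherwise. This gives
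$$\|Y[w_{A,B}]\|_2^2\le\big(32/M+\eta(K)\big)v(m),\qquad \eta(K)=64\rho(\lceil\sqrt K\rceil)+96/\sqrt K. \tag{12}$$

Now take the integer intervals
$$A_0=\{0\},\quad A_1=[0,K-1],\quad A_2=[L,2L-1],$$
$$A_3=[n-2L+1,n-L],\quad A_4=[n-K+1,n],\quad A_5=\{n\}.$$
Put $b=w_{A_0,A_1}$, $w=w_{A_2,A_3}$, $b'=w_{A_4,A_5}$ and $e=w_{A_1,A_2}+w_{A_3,A_4}$. These add up to $w_{A_0,A_5}=\mathbb 1_{(0,n]}$, and (a) is immediate.

The sets $A_1\cup A_2$ and $A_3\cup A_4$ have diameter at most $2L\le n/K$. So (12) with $m=n$ and $M=K$ gives the first bound in (11). The second is (12) with $m=Mn$ and $L$ in place of $K$. ∎

**Lemma 3.** *Let the admissible sequence $Y$, the numbers $N\to\infty$ and $a>0$, the weight $w$ and the bounded vector $u\in H$ all depend on $\nu$. Suppose that $0\le w\le1$ and that the level sets $\{w>y\}$, $y\ge0$, are subintervals of $(0,N]$. If*
$$s(N)=O(a)\qquad\text{and}\qquad N^{3/8}\|Y_0\|_3=o(a),$$
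*then $\Delta(\langle u,Y[w]\rangle/a)\to0$.*

*Proof.* Fix $M$. Split $(0,N]$ into $M$ intervals whose lengths differ by at most one, and delete the last $r=\lfloor N^{1/4}\rfloor$ points of each. The deleted terms contribute $O(Mr\|Y_0\|_2/a)=o(1)$ in $L^2$.

Let $T_1,\dots,T_M$ be the contributions of the remaining intervals to $\langle u,Y[w]\rangle/a$. Since $w=\int_0^1\mathbb 1_{\{w>y\}}\,dy$, each $T_j$ is an average of sums over intervals of length at most $\lceil N/M\rceil$. Lemma 1(c) with $p=3$ and $\theta=3/8$, together with (9) and (1), gives
$$\|T_j\|_3\le C\big(s(\lceil N/M\rceil)+N^{3/8}\|Y_0\|_3\big)/a\le CM^{-7/16}+o(1),$$
with $C$ independent of $M$. Since $\rho(r)\to0$, (6) and (7) yield
$$\limsup\Delta(\langle u,Y[w]\rangle/a)\le CM\cdot M^{-21/16}.$$
Let $M\to\infty$. ∎

We now pass to fields. For finitely supported weights $a_1,\dots,a_d$, put
$$S[a_1,\dots,a_d]=\sum_ta_1(t_1)\cdots a_d(t_d)X_t.$$
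If all weights except $a_i$ are fixed, this equals $Y[a_i]$ for the admissible sequence
$$Y_l=\sum_{t:\,t_i=l}\ \prod_{j\ne i}a_j(t_j)\,X_t.$$
Inequalities that hold for all admissible sequences can therefore be applied in one coordinate after another.

In this way, Lemma 1 yields the following bounds. Let $k\le n$ in $\mathbb N^d$ and $N=\max_in_i$. Then
$$\sigma(k)\le4^d\sigma(n)\qquad\text{if } n\ge\underline{n_0}, \tag{13}$$
$$\|S(n)\|_p\le C[n]^{1/2}\Lambda(N)^d\|X_0\|_p\qquad(2\le p\le3). \tag{14}$$
If every $k_i$ equals $1$ or is at least $n_0$, then also
$$\sigma(n)\le C\sigma(k)\prod_i(n_i/k_i)^{1/2}\Lambda(n_i/k_i). \tag{15}$$
These bounds hold, with the same constants, for every centered stationary field of dimension at most $d$ whose mixing coefficients are bounded by those of $X$. The next lemma also applies to all such fields, with a constant depending on the field.

**Lemma 4.** *If $X$ is non-degenerate, there is $c>0$ such that*
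$$\sigma(n)\ge c[n]^{1/2}\Lambda(N)^{-2d}\qquad\text{for all } n\ge\underline{n_0},\quad N=\max_in_i.$$

*Proof.* By (15), it suffices to prove that
$$\sigma(\underline N)\ge cN^{d/2}\Lambda(N)^{-d}\qquad\text{for all large }N. \tag{16}$$
Since $\sigma(n)\le n_i\sigma(n^{(i)})$, all sides of a box with small ratio $R(n)/\sigma(n)$ are large.

Let $n\ge\underline{n_0}$ and $M\in\mathbb N$. Put
$$y_i=M^{-i/2}\sigma(Mn_1,\dots,Mn_i,n_{i+1},\dots,n_d).$$
Apply (9) in direction $i$, and bound the resulting slice by (15). This gives
$$y_{i-1}\le C\Lambda(M)y_i+C\Lambda(M)^{i-1}R(n).$$
Hence, for a constant $C_1$,
$$\sigma(n)\le C_1\Lambda(M)^dM^{-d/2}\sigma(Mn)+C_1\Lambda(M)^{2d}R(n). \tag{17}$$
If $\Lambda\equiv1$, choose $n$ with $C_1R(n)\le\sigma(n)/2$ and $\sigma(n)>0$. Then $\sigma(Mn)\ge cM^{d/2}$ for all $M$, and (16) follows from (13).

Otherwise, we first prove a weaker bound. By (15), $R(Mn)\le CM^{(d-1)/2}\Lambda(M)^dR(n)$. By (1), we can fix $M\ge2$ so large that
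$$2C_1\Lambda(M)^d\le M^{1/8}\qquad\text{and}\qquad R(Mn)\le M^{d/2-1/8}R(n)\ \text{ for all } n\ge\underline{n_0}.$$
Choose $n$ with $\sigma(n)>0$ and $2C_1\Lambda(M)^{2d}R(n)\le\sigma(n)$. Then (17) gives $\sigma(Mn)\ge M^{d/2-1/8}\sigma(n)$. Consequently $Mn$ satisfies the same condition as $n$. Iterating and using (13), we obtain $\sigma(\underline N)\ge cN^{d/2-1/8}$ for all large $N$.

Now let $N=2^j$ be large, and apply (10) with $r=2^{\lfloor j/4\rfloor}$ in each direction. By (14) and (1), the error terms add up to at most
$$CrN^{(d-1)/2+1/16}\le CN^{-1/16}\sigma(\underline N).$$
Therefore
$$\sigma(\underline{2N})\ge2^{d/2}e^{-d\rho(r)}\big(1-CN^{-1/16}\big)\sigma(\underline N).$$
Multiplying these inequalities gives (16) for powers of two. The general case follows from (13). ∎

### 4.2. Proofs of the main results

*Proof of Theorem 1.* It suffices to show that every subsequence has a further subsequence along which (3) holds. We may thus assume that each side $n_i$ is either constant or tends to infinity. Let $D$ be the set of directions of the second kind. It is nonempty, because $\sigma(n)\to\infty$. Fix $K\ge4$.

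*Step 1: decomposition.* For $i\in D$, let $b_i,w_i,b_i'$ and $L_i$ be given by Lemma 2 with $n=n_i$. By Lemma 1(a), each of these three weights $a$ satisfies $\|Y[a]\|_2\le4s(n_i)$ for every admissible $Y$. Replace $\mathbb 1_{(0,n_i]}$ by $b_i+w_i+b_i'$ in one direction after another. By (11),
$$\Big\|S(n)-\sum_aS[a_1,\dots,a_d]\Big\|_2\le2d\,12^d\big(32/K+\eta(K)\big)^{1/2}\sigma(n). \tag{18}$$
The sum has $3^{\#D}$ terms. In each, $a_i\in\{b_i,w_i,b_i'\}$ for $i\in D$, and $a_i=\mathbb 1_{(0,n_i]}$ for $i\notin D$.

Consider one term $G=S[a_1,\dots,a_d]$, and note that $\|G\|_2\le4^d\sigma(n)$. We claim that
$$\Delta\big(\langle u,G\rangle/\sigma(n)\big)\to0. \tag{19}$$
Let $I=\{i\in D:a_i=w_i\}$. For $j\notin I$, the weight $a_j$ is a translate of a weight $\tilde a_j$ that does not depend on $\nu$. If $I=\emptyset$, then $\|G\|_2$ is constant, and (19) follows from (6).

Otherwise, define a field on $\mathbb Z^I$ by
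$$Z_x=\sum_{y}\ \prod_{j\notin I}\tilde a_j(y_j)\,X_{(x,y)},$$
where $y$ runs over the coordinates outside $I$. This field does not depend on $\nu$, and its mixing coefficients are bounded by those of $X$. We mark quantities that refer to it with the subscript $Z$. By stationarity, $G$ has the same law as $S_Z[(w_i)_{i\in I}]$. With $m=(n_i)_{i\in I}$,
$$\sigma_Z(m)\le4^d\sigma(n). \tag{20}$$

*Step 2: if $Z$ is degenerate, then $\|G\|_2=o(\sigma(n))$.* Suppose instead that $\|G\|_2\ge c\,\sigma(n)$ along a subsequence, with $c>0$. Fix $M$. Since $L_i\to\infty$, the second bound in (11), applied in each direction of $I$, gives
$$\sigma_Z(Mm)\ge(M/33)^{\#I/2}\|G\|_2\ge c\,(M/33)^{\#I/2}\sigma(n)$$
for large $\nu$ in the subsequence. On the other hand, (15), (13) and (20) give
$$R_Z(Mm)\le CM^{(\#I-1)/2}\Lambda(M)^d\sigma(n).$$
So $R_Z(Mm)/\sigma_Z(Mm)\le CM^{-1/2}\Lambda(M)^d$, with $C$ independent of $M$. This is arbitrarily small for large $M$, so $Z$ is non-degenerate, a contradiction. In this case, (19) follows from (6).

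*Step 3: the case where $Z$ is non-degenerate.* Let $N=\max_{i\in I}n_i$. We may assume that the maximum is attained at the same index $i$ for all $\nu$. By Lemma 4 and (20),
$$\sigma(n)\ge c[m]^{1/2}\Lambda(N)^{-2d}. \tag{21}$$
Let $X'_t$ be the centered version of $X_t\mathbb 1_{\{|X_t|\le N^{1/10}\}}$, and let $X''=X-X'$. Let $Z'$ and $Z''$ be the corresponding parts of $Z$. By (14), (21) and the bound $\Lambda(N)\le\Lambda(N^{1/10})^{10}$,
$$\frac{\sigma_{Z''}(m)^2}{\sigma(n)^2}\le C\Lambda(N)^{6d}\|X_0''\|_2^2\le C\,\mathrm E\big[|X_0|^2\Lambda(|X_0|)^{60d}\,\mathbb 1_{\{|X_0|>N^{1/10}\}}\big]\to0.$$
Hence $S_{Z''}[(w_j)_{j\in I}]$ is $o(\sigma(n))$ in $L^2$, and $\sigma_{Z'}(m)=O(\sigma(n))$.

Write $S_{Z'}[(w_j)_{j\in I}]=Y[w_i]$, where $Y$ is the admissible sequence obtained by summing over the other directions of $I$. Then $s(N)\le4^d\sigma_{Z'}(m)=O(\sigma(n))$. The variable $Y_0$ is an average of box sums of $Z'$, and $|Z'_0|\le CN^{1/10}$. So (14) gives
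$$\|Y_0\|_3\le C([m]/N)^{1/2}\Lambda(N)^dN^{1/10}.$$
Together with (21), this yields
$$N^{3/8}\|Y_0\|_3/\sigma(n)\le CN^{-1/40}\Lambda(N)^{3d}\to0.$$
Lemma 3 with $a=\sigma(n)$ and (6) now prove (19).

*Step 4: conclusion.* For $i\in D$, the supports of $b_i,w_i,b_i'$ are at mutual distances of at least $L_i-K\to\infty$. Group the terms of the sum in (18) according to their weight in the first direction of $D$, and apply (7) twice to the three groups. Repeat this within each group for the next direction, and so on. By (19), we obtain
$$\Delta\Big(\Big\langle u,\sum_aS[a_1,\dots,a_d]\Big\rangle\Big/\sigma(n)\Big)\to0.$$
By (18) and (6),
$$\limsup\Delta\big(\langle u,S(n)\rangle/\sigma(n)\big)\le C\big(32/K+\eta(K)\big)^{1/2},$$
where $C$ depends only on $d$ and $\sup|u|$. Letting $K\to\infty$ proves (3).

Statement (a) follows by taking $u$ constant. In the situation of (b), (3) gives the convergence of the characteristic functionals. Let $P_k$ be the projection onto the orthogonal complement of the first $k$ vectors of an orthonormal basis. Then $\mathrm E|P_kS(n)|^2/\sigma(n)^2\to\operatorname{tr}(P_kQ)$, and this limit tends to zero as $k\to\infty$. Tightness follows. ∎

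*Proof of Corollary 2.* By Theorem 1 and (5), the variables $[n](m_j-\mu)/\sigma(n)$, $j=1,\dots,q$, converge jointly to independent standard normal variables. The statistic is invariant under scaling, so the continuous mapping theorem applies. ∎

*Proof of Theorem 2.* If $I\notin\mathcal I$, Definition 1 gives a constant $C$ such that
$$\sigma(n_I)\le C\max_{i\in I}\sigma(n_{I\setminus\{i\}})\qquad\text{for all }n. \tag{22}$$
By induction on $\#I$, $\sigma(n)\le C\max_{I\in\mathcal I}\sigma(n_I)$ for all $n$. Together with (14), this gives the upper bound in (4), in fact for all $n$. The lower bound follows from (13) and Lemma 4, applied to a set $I\in\mathcal I$ with $[n_I]=V(n)$.

Let $\emptyset\ne J\subset I\in\mathcal I$. By Lemma 4 and (15), $\sigma(\underline N_J)^2\ge N^{\#J-o(1)}$. If $J\notin\mathcal I$, then (22) and (14) would give $\sigma(\underline N_J)^2\le N^{\#J-1+o(1)}$. Hence $J\in\mathcal I$.

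Finally, let $k=0$, so that $\sigma$ is bounded. The averages $U_N=N^{-d}\sum_{\underline1\le n\le\underline N}S(n)$ have a weak limit point $U$ in $L^2$. The difference between $\prod_i(1-\tau_i)U_N$ and $X_{\underline1}$ is a signed sum of translates of $N^{-\#J}S(\underline N_J)$ over nonempty sets $J$. These tend to zero. So $X_{\underline1}=\prod_i(1-\tau_i)U$, and summation gives the formula for $S(n)$.

Approximate $U$ in $L^2$ by functions of finitely many $X_t$, and apply (5) in one direction after another. This shows that the $2^d$ translates of $U$ are asymptotically independent. ∎

*Proof of Theorem 3.* Write $\sigma_N=\sigma(\underline N)$.

Suppose that $W_N$ converges to the Brownian sheet. Then $S(\underline N)/\sigma_N\Rightarrow\mathcal N(0,1)$ and $S(\underline N)/\sigma_{2N}\Rightarrow\mathcal N(0,2^{-d})$. Hence $\sigma_{2N}/\sigma_N\to2^{d/2}$, and $X$ is non-degenerate by Theorem 2.

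Conversely, let $X$ be non-degenerate, so that $\sigma_N=N^{d/2+o(1)}$.

*Finite-dimensional distributions.* Fix $M$, and divide $(0,N]^d$ into $M^d$ cells at the points $\lfloor jN/M\rfloor$. In each cell, keep the cube of side $m=\lfloor N/M\rfloor-\lfloor N^{1/4}\rfloor$ at the lower corner. The rest of the cell consists of $O(N^{1/4})$ slices of thickness one. By (14), its sum is $o(\sigma_N)$ in $L^2$.

By (5), the sums over the $M^d$ cubes, divided by $\sigma(\underline m)$, are asymptotically uncorrelated and asymptotically independent. Hence $\sigma_N^2\sim M^d\sigma(\underline m)^2$. By Theorem 1, the increments of $W_N$ over the cells converge jointly to independent $\mathcal N(0,M^{-d})$ variables. This proves convergence of the finite-dimensional distributions at all rational points.

*Tightness.* Let $p=\min(3,2+\delta)$ and $1/p<\theta<1/2$. For $m\le\underline N$, put $x(m)=[m]/N^d$. By (14),
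$$m_i^\theta\|S(m^{(i)})\|_p\le C\,x(m)^\theta N^{d/2-(1/2-\theta)}\Lambda(N)^d\le C\,x(m)^\theta\sigma_N. \tag{23}$$
Let $\tilde m$ be $m$ with $m_i$ replaced by $N$. By (9) and (23),
$$\sigma(m)\le C(m_i/N)^\theta\sigma(\tilde m)+Cx(m)^\theta\sigma_N.$$
Applying this for $i=1,\dots,d$ in turn gives $\sigma(m)\le Cx(m)^\theta\sigma_N$. Lemma 1(c) and (23) then show that the sum $S(B)$ over any box $B\subseteq(0,N]^d$ satisfies
$$\mathrm E|S(B)|^p\le C\sigma_N^p\,(\#B/N^d)^{\theta p}.$$
Since $\theta p>1$, Móricz's inequality [18, Corollary 1] shows that the same bound holds, with another constant, for $\mathrm E\max_{B'\subseteq B}|S(B')|^p$, where $B'$ runs over boxes.

Apply this to the $dM$ slabs of width about $N/M$ that are bounded by hyperplanes of the grid above. If $\max_i|t_i-t_i'|\le1/M$, then $\sigma_N(W_N(t)-W_N(t'))$ is a signed sum of at most $2d$ box sums, each taken inside one slab. Therefore, for $N\ge M$,
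$$\Pr\Big(\sup_{\max_i|t_i-t_i'|\le1/M}|W_N(t)-W_N(t')|>\varepsilon\Big)\le C\varepsilon^{-p}M^{1-\theta p}.$$
The right side tends to zero as $M\to\infty$. Hence $(W_N)$ is tight and all its limit points are continuous (see [1]). Together with the convergence at rational points, this completes the proof. ∎
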